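# Permanental fields and the dimension of their parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permanental processes extend squared Gaussian processes in two directions: the kernel may be nonsymmetric, and the index may be any positive number. We show that the topological dimension of the parameter space limits both extensions. We assume only that the kernel is continuous and separates points. In dimension $d$, the index must be one of $1/2,1,\dots,(d-1)/2$ or exceed $(d-1)/2$, and all these values occur on $\mathbb R^d$. On a connected manifold of dimension at least two, the kernel is always symmetrizable and the process is never infinitely divisible. The method also shows that every permanental vector with index smaller than $1/2$ is infinitely divisible.

## 1. Introduction

Let $E$ be a set and $G$ a real function on $E\times E$. A nonnegative process $\psi=(\psi_x,x\in E)$ is *permanental* with kernel $G$ and index $\beta>0$ if, for every finite $F\subset E$ and every $\alpha\in\mathbb R_+^F$,

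$$\mathbb E\Big[\exp\Big\{-\sum_{x\in F}\alpha_x\psi_x\Big\}\Big]=|I+\alpha G_F|^{-\beta}.\tag{1.1}$$

Here $G_F$ is the restriction of $G$ to $F\times F$, $\alpha$ is identified with a diagonal matrix, and $|\cdot|$ is the determinant. We then say that $G$ is *$\beta$-permanental*. Two kernels giving the same determinants in (1.1) are *effectively equivalent*. A kernel effectively equivalent to a symmetric one is *symmetrizable*.

There are two classical families of examples. If $G$ is the covariance of a centered Gaussian process $\eta$ and $2\beta$ is an integer, one adds $2\beta$ independent copies of $\eta^2/2$. If $G$ is the Green function of a Markov process, symmetric or not, every $\beta$ is allowed and $\psi$ is infinitely divisible (Eisenbaum and Kaspi [7]). Vere-Jones [16] gave a general existence criterion, later revisited by Eisenbaum and Maunoury [8]. It involves infinitely many inequalities, and it leaves two basic questions unanswered. Which nonsymmetric kernels are permanental? Which indexes can occur?

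On the first question, Kogan and Marcus [13] proved that a permanental vector with three coordinates is infinitely divisible or has a symmetrizable kernel. Eisenbaum [5] proved infinite divisibility for larger vectors with at most one symmetrizable $3\times3$ principal submatrix.

On the second question, Griffiths [11] and Bapat [1] characterized the covariances that admit every index. Kogan and Marcus [13] ask about the indexes of the other covariances. Gindikin's theorem [9] says that the nondegenerate $d\times d$ Wishart law with shape $\beta>0$ exists exactly when $\beta$ belongs to

$$\Lambda_d=\Big\{\tfrac12,1,\dots,\tfrac{d-1}2\Big\}\cup\Big(\tfrac{d-1}2,\infty\Big).$$

It follows that, when $2\beta$ is not an integer, some specially chosen covariance is not $\beta$-permanental (Brändén [2]; see also Scott and Sokal [15]).

We consider both questions for processes with a continuous parameter, and find obstructions that apply to *every* kernel. Call a kernel $G$ on a metric space *separating* if it is continuous and

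$$G(x,x)>0,\qquad G(x,y)G(y,x)<G(x,x)G(y,y)\quad\text{for }x\ne y.$$

The correlation of $\psi_x$ and $\psi_y$ is $G(x,y)G(y,x)/(G(x,x)G(y,y))$. Hence the last condition only excludes perfectly correlated coordinates. Throughout, dimension means topological (covering) dimension.

**Theorem 1.1.** *Let $E$ be a compact metric space of finite dimension $d\ge1$. If a separating kernel on $E$ is $\beta$-permanental, then $\beta\in\Lambda_d$.*

*Conversely, there is a separating kernel on $\mathbb R^d$ that is $\beta$-permanental for every $\beta\in\Lambda_d$.*

No symmetry, stationarity or smoothness is assumed. The next theorem settles the first question for multiparameter processes.

**Theorem 1.2.** *Let $E$ be a connected metric space that remains connected after removal of any point, and that contains a compact set of finite dimension at least $2$. Let $\psi$ be a permanental process on $E$ with a separating kernel $G$. Then $G$ is effectively equivalent to a continuous covariance, and $\psi$ is not infinitely divisible.*

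In particular, one obtains a complete classification up to the index $(d-1)/2$:

*On a connected manifold of dimension $d\ge2$, the permanental processes with a separating kernel and an index $\beta\le(d-1)/2$ all have $2\beta\in\mathbb N$, and are sums of $2\beta$ independent copies of a squared Gaussian field.*

On an infinite-dimensional normed space the same conclusion holds for every $\beta$. The method also gives a result for vectors, with no assumption on the kernel.

**Theorem 1.3.** *Every permanental vector with index $\beta<1/2$ is infinitely divisible.*

Thus a squared Gaussian vector that has one convolution root has roots of all orders.

The proof of Theorem 1.1 rests on three facts. In dimension at least two, an exponential change of measure makes the kernel change sign. A change of sign forces symmetry. Finally, on the boundary of the set where $G(\cdot,o)\neq0$, a symmetric kernel also admits the index $\beta-1/2$. Passing to this boundary costs at most one dimension, so the operation can be repeated.

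Section 2 contains the preliminaries. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4. Section 5 discusses the assumptions and some consequences.

## 2. Preliminaries

We use only the following part of the criterion of Vere-Jones [16].

*If a matrix $G$ is such that, for every $\gamma\ge0$, $|I+\gamma G|>0$ and $G(I+\gamma G)^{-1}$ has nonnegative entries, then $G$ is $\beta$-permanental for every $\beta>0$.*

We also use Landau's theorem. If the Laplace transform of a probability on $\mathbb R_+$ extends analytically along $(-a,\infty)$, then it is finite there and equals this extension.

**Definition 2.1.** Let $\psi$ be permanental with kernel $G$. A finitely supported function $V:E\to\mathbb R$ is *admissible* if $\mathbb E\exp\{-(1+\varepsilon)\sum V_x\psi_x\}<\infty$ for some $\varepsilon>0$. For a finite set $F$ containing the support of $V$, set

$$G^V(x,y)=G(x,y)-G(x,F)(I+VG_F)^{-1}V\,G(F,y).$$

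In particular $G^V_F=G_F(I+VG_F)^{-1}$.

Transformations of this kind are used in [4], [5] and [13]. They commute with transposition and with conjugation by a diagonal matrix. The following lemma collects standard facts.

**Lemma 2.2.** *Let $G$ be $\beta$-permanental. The admissible functions supported by a finite set $F$ form an open convex set containing $\mathbb R_+^F$. For admissible $V$:*

(i) *$G^V$ is $\beta$-permanental, $(G^V)^{-V}=G$, and $G^V$ is separating if $G$ is;*

(ii) *$\partial G^V(x,y)/\partial V_t=-G^V(x,t)G^V(t,y)$;*

(iii) *$G^V(x,y)G^V(y,x)\ge0$.*

*Moreover, if $G$ is symmetric, then it is a covariance.*

*Proof.* The first assertion follows from Hölder's inequality, since the marginals are gamma laws. By analyticity, (1.1) holds for all admissible $\alpha$. The identity

$$|I+(V+\alpha)G_F|=|I+\alpha G^V_F|\,|I+VG_F|$$

shows that $G^V$ is a kernel of $\psi$ under the probability with density proportional to $\exp\{-\sum V_x\psi_x\}$. An equivalent change of probability preserves almost sure affine relations between coordinates. This gives (i), and (ii) is a direct computation.

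Point (iii) is due to Vere-Jones. If it failed, the sum of two normalized coordinates would have a Laplace transform $((1+s)^2+cs^2)^{-\beta}$ with $c>0$. This function is analytic on $\mathbb R$ and tends to $0$ at $-\infty$, which contradicts Landau's theorem.

Finally, $|I+\gamma G_F|\neq0$ for $\gamma\ge0$, so $G_F$ has no negative eigenvalue. ∎

The next formula is due to Eisenbaum and Kaspi [7].

**Lemma 2.3.** *Assume $G(o,o)=1$. Set $h=G(\cdot,o)$, $k=G(o,\cdot)$ and $G'(x,y)=G(x,y)-h(x)k(y)$. For a finite set $F$ not containing $o$, and almost every $r>0$,*

$$\mathbb E\big[e^{-\sum_F\lambda_x\psi_x}\,\big|\,\psi_o=r\big]=|I+\lambda G'_F|^{-\beta}e^{-rq(\lambda)},\qquad q(\lambda)=k^t(I+\lambda G'_F)^{-1}\lambda h .$$

Indeed, with an additional weight $s$ at $o$, the determinant in (1.1) equals $|I+\lambda G'_F|(1+s+q(\lambda))$. One then inverts the Laplace transform in $s$.

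Finally we need three facts about a compact metric space $E$ (Hurewicz and Wallman [12], Theorems III 2, VI 2 and VI 8).

**(D1)** If $E$ is a finite union of closed sets of dimension at most $1$, then $\dim E\le1$.

**(D2)** If $\dim E\ge2$, there exist a continuous $g:E\to\mathbb R^2$, a point $p$ and $\varepsilon>0$ such that every continuous $f:E\to\mathbb R^2$ with $\|f-g\|_\infty<\varepsilon$ takes the value $p$.

**(D3)** If $1\le\dim E=n<\infty$, then $E$ contains a *Cantor manifold* of dimension $n$. This is a compact connected set of dimension $n$ that no closed subset of dimension at most $n-2$ disconnects.

## 3. Proof of Theorems 1.1 and 1.2

### Step 1: A change of sign

**Proposition 3.1.** *Let $G$ be a separating permanental kernel on a compact metric space $E$. If $G^V\ge0$ on $E\times E$ for every finitely supported $V\ge0$, then $\dim E\le1$.*

The idea is that $G$ then inverts a Markov generator. Read through a map into $\mathbb R^2$, such a generator has order at most two, and it cannot have a continuous Green function on a set of positive area.

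*Proof.* By (D1), we may assume $G>0$ on $E\times E$. Fix $o\in E$ and replace $G(x,y)$ by $G(x,y)G(o,o)/(G(x,o)G(o,y))$. This multiplies each $\psi_x$ by a positive constant and preserves the assumptions. Hence we may assume

$$G(\cdot,o)=G(o,\cdot)=1.$$

Let $\mathcal S$ be the linear span of the functions $G(\cdot,s)$, $s\in E$. It contains the constants. It separates points because $G$ is separating.

**(a) A representation formula.** Fix $f=(f_1,f_2)\in\mathcal S^2$ and a closed disc $B\supset f(E)$. We show that there are finite signed measures $\mu_\gamma$ on $E\times B$, indexed by the multi-indexes $|\gamma|\le2$, such that for all $\varphi\in C^2(\mathbb R^2)$ and $x\in E$,

$$\varphi(f(x))=\sum_{|\gamma|\le2}\int G(x,y)\,\partial^\gamma\varphi(w)\,\mu_\gamma(dy,dw).\tag{3.1}$$

Let $F$ be a finite set containing $o$ and the points $s$ used to write $f_1$ and $f_2$. For $\varepsilon>0$, set

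$$A=(G_F+\varepsilon I)^{-1},\qquad P=AG_F=I-\varepsilon A .$$

With $V=\varepsilon^{-1}1_F$ we have $P=\varepsilon^{-1}G_F^V\ge0$. Hence $A(y,z)\le0$ for $y\ne z$. Moreover $G_FP=PG_F=G_F-\varepsilon P\le G_F$ entrywise. Reading this inequality on the row and the column of $o$, we see that all column sums and row sums of $P$ are at most $1$. Therefore, for all vectors $c$ and $\Phi$,

$$\|AG_Fc\|_1\le\|c\|_1,\qquad \Big|\sum_{y\in F}A\Phi(y)\Big|=|P\Phi(o)|\le\|\Phi\|_\infty.\tag{3.2}$$

Set $a=A1$ and $b=Af-af$. By (3.2), their $\ell^1$ norms are bounded independently of $F$ and $\varepsilon$. With $\Delta_{yz}=f(z)-f(y)$, Taylor's formula gives

$$\begin{aligned}A(\varphi\circ f)(y)={}&a(y)\varphi(f(y))+b(y)\cdot\nabla\varphi(f(y))\\&+\sum_{z\ne y}A(y,z)\int_0^1(1-s)\,\Delta_{yz}^t\,\nabla^2\varphi(f(y)+s\Delta_{yz})\,\Delta_{yz}\,ds.\end{aligned}\tag{3.3}$$

Take $\varphi(w)=|w|^2$ and sum over $y$. The off-diagonal entries of $A$ have the same sign, so (3.2) shows that

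$$\sum_{y\ne z}|A(y,z)|\,|\Delta_{yz}|^2$$

is also bounded independently of $F$ and $\varepsilon$.

Thus (3.3) expresses $G_FA(\varphi\circ f)(x)$ in the form of the right side of (3.1). The measures involved do not depend on $\varphi$ or $x$, and their total variations are uniformly bounded. For each fixed $\varphi$, (3.3) also bounds $\|A(\varphi\circ f)\|_1$ uniformly. On $F$ we have

$$\varphi\circ f=G_FA(\varphi\circ f)+\varepsilon A(\varphi\circ f).$$

Let $F$ increase to a dense subset of $E$, let $\varepsilon\to0$, and extract weak limits of the measures. This proves (3.1) on a dense set, and then on $E$ by continuity.

**(b) $\mathcal S$ is dense in $C(E)$.** The right side of (3.1) is a uniform limit of elements of $\mathcal S$. Taking $\varphi(w)=w_1w_2$, we see that the closure of $\mathcal S$ is an algebra. The Stone–Weierstrass theorem applies.

**(c) For $f\in\mathcal S^2$, the set $f(E)$ has zero area.** Let $\nu$ and $\nu^x_\gamma$ be the projections on $\mathbb R^2$ of $\sum_\gamma|\mu_\gamma|$ and of $G(x,y)\mu_\gamma(dy,dw)$, respectively. Then

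$$|\nu_\gamma^x-\nu_\gamma^{x'}|\le\|G(x,\cdot)-G(x',\cdot)\|_\infty\,\nu.\tag{3.4}$$

Let $D$ be a countable dense subset of $E$. By Lebesgue's differentiation theorem, almost every $p\in\mathbb R^2$ has the following two properties as $\rho\to0$:

- $\nu(B(p,\rho))=O(\rho^2)$;
- for every $x\in D$ and every $\gamma$, there is a constant $c$ such that $|\nu_\gamma^x-c\,\mathrm{Leb}|(B(p,\rho))=o(\rho^2)$.

Fix such a point $p$. Let $\chi$ be smooth, supported in the unit disc, with $\chi(0)=1$. Apply (3.1) to $\varphi_\rho(w)=\chi((w-p)/\rho)$.

The terms with $|\gamma|\le1$ are $O(\rho)$. For $|\gamma|=2$, the function $\partial^\gamma\varphi_\rho$ is $O(\rho^{-2})$ and has Lebesgue integral zero. Hence the corresponding term tends to $0$ when $x\in D$. By (3.4) and the first property of $p$, it tends to $0$ for every $x\in E$. Thus $\varphi_\rho(f(x))\to0$ for every $x$, which means $p\notin f(E)$.

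**(d) Conclusion.** Suppose $\dim E\ge2$ and take $g,p,\varepsilon$ as in (D2). By (b), there is $f\in\mathcal S^2$ with $\|f-g\|_\infty<\varepsilon/2$. Every translate $f+w$ with $|w|<\varepsilon/2$ takes the value $p$. So $f(E)$ contains a disc, contradicting (c). ∎

### Step 2: A change of sign forces symmetry

**Proposition 3.2.** *Let $E$ be a connected metric space that remains connected after removal of any point. Let $G$ be a separating permanental kernel on $E$. If $G^V$ takes a negative value for some admissible $V$, then $G$ is effectively equivalent to a continuous covariance.*

*Proof.* By Lemma 2.2(i), we may assume that $G$ itself takes a negative value.

As in Loewy's work on principal minors [14], the possible obstacles are off-diagonal blocks of rank one. Here the topology excludes them:

$$\begin{gathered}\text{If $L\neq E$ is closed and $G$ has rank at most one on $L\times(E\setminus L)$,}\\ \text{then $L$ has at most one point.}\end{gathered}\tag{3.5}$$

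Indeed, by continuity $G$ has rank at most one on $\partial L\times\partial L$. Since $G$ is separating, $\partial L$ has at most one point. Hence $E\setminus\partial L$ is connected. This forces $L$ to have empty interior, so $L=\partial L$.

**(a) A hypersurface of common zeros.** For some $x$, the function $G(\cdot,x)$ changes sign and therefore vanishes somewhere. The open set $U=\{z:G(x,z)G(z,x)\ne0\}$ contains $x$ and differs from $E$. Choose $y\in\partial U$. Then choose $s\in U$ so close to $y$ that $G(s,y)G(y,s)\ne0$.

Consider the following functions of $V$:

$$u_z=G^V(z,x),\quad v_z=G^V(z,y),\quad a_z=G^V(x,z)v_z,\quad b_z=G^V(y,z)u_z .$$

Write $\partial_t=\partial/\partial V_t$. Then $\partial_tv_x=-a_t$ and $\partial_tu_y=-b_t$. Near $V=0$ we have $a_sb_s\neq0$. Hence each of $v_x$ and $u_y$ changes sign, as a function of $V_s$, wherever it vanishes. Their product is nonnegative by Lemma 2.2(iii). So they have the same zeros near $0$. Since $y\notin U$, the point $V=0$ is one of these zeros.

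For each finite $F\ni s$, the common zeros form an analytic hypersurface of $\mathbb R^F$ near $0$. Let $\mathcal H_F$ be a small connected neighborhood of $0$ in this hypersurface.

Let $\Phi$ be a polynomial in finitely many values of $G^V$. Write $\Phi\equiv0$ if $\Phi$ vanishes on $\mathcal H_F$ for every $F$. By analyticity, $\Phi\Psi\equiv0$ implies $\Phi\equiv0$ or $\Psi\equiv0$. The vector field $b_t\partial_{t'}-b_{t'}\partial_t$ is tangent to $\mathcal H_F$ when $t,t'\in F$. Hence

$$\Phi\equiv0\quad\Longrightarrow\quad b_t\,\partial_{t'}\Phi\equiv b_{t'}\,\partial_t\Phi\quad\text{for all }t,t'\in E.\tag{3.6}$$

**(b) For $z\notin\{x,y\}$, we have $a_z\not\equiv0$ and $b_z\not\equiv0$.** The set $L=\{z:u_z\equiv0\}$ is closed, contains $y$ and does not contain $x$. Let $z\in L$ and $t\notin L$. Apply (3.6) to $u_z$ with $t'=s$, and cancel $u_su_t$. We obtain

$$G^V(y,s)\,G^V(z,t)\equiv G^V(z,s)\,G^V(y,t).$$

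At $V=0$, this shows that $G$ has rank at most one on $L\times(E\setminus L)$. By (3.5), $L=\{y\}$. Exchanging $x$ and $y$ treats $v_z$. Transposing $G$ treats $G^V(x,z)$ and $G^V(y,z)$.

**(c) Set $\omega(z,z')=u_zv_{z'}-v_zu_{z'}$. For $z\notin\{x,y\}$ and $z'\neq z$, we have $\omega(z,z')\not\equiv0$.** The set $L=\{z':\omega(z,z')\equiv0\}$ is closed and contains $z$. It does not contain $x$, because $\omega(z,x)\equiv-v_zu_x$. Let $z'\in L$. By Lemma 2.2(ii),

$$\partial_t\omega(z,z')=-G^V(z,t)\,\omega(t,z')-G^V(z',t)\,\omega(z,t).$$

For $t=z$ the right side is $\equiv0$. Since $b_z\not\equiv0$, (3.6) shows that it is $\equiv0$ for every $t$. Multiply by $u_z$ and use $u_z\,\omega(t,z')\equiv-u_{z'}\,\omega(z,t)$. This gives

$$\omega(z,t)\,\big[u_{z'}G^V(z,t)-u_zG^V(z',t)\big]\equiv0 .$$

For $t\notin L$, the bracket is therefore $\equiv0$. As $u_z\not\equiv0$, every $2\times2$ minor of $G^V$ on $L\times(E\setminus L)$ is $\equiv0$. Taking $V=0$ and using (3.5), we get $L=\{z\}$.

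**(d) Symmetry.** Fix a finite set $F_0\subset E\setminus\{x,y\}$. Consider a point $V$ of some $\mathcal H_F$ at which all the numbers $a_z$, $b_z$ and $\omega(z,z')$, for distinct $z,z'\in F_0$, are nonzero. Write $K=G^V$.

By Lemma 2.2(iii), after a diagonal conjugation with positive entries we may assume $K(x,z)=K(z,x)$ for all $z\in F_0$. Applying (3.6) to $v_x$ gives

$$\Phi:=a_zb_{z'}-a_{z'}b_z\equiv0 .$$

So the positive ratio $a_z/b_z=K(z,y)/K(y,z)$ does not depend on $z\in F_0$. A further conjugation at $y$ makes it equal to $1$. At the point $V$ we then have $a_z=b_z=u_zv_z$. By Lemma 2.2(ii), for $t,z\in F_0$,

$$\partial_t(a_z-b_z)=-c(t,z),\qquad c(t,z):=\big(K(t,z)-K(z,t)\big)\,\omega(t,z).$$

The function $c$ is symmetric and vanishes on the diagonal. Hence

$$\partial_z\Phi=b_z\,c(z,z'),\qquad \partial_{z'}\Phi=-b_{z'}\,c(z,z').$$

Now (3.6) yields $2b_zb_{z'}c(z,z')=0$. Thus $K$ is symmetric on $F_0$.

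Consequently, for every cycle $z_1,\dots,z_k,z_{k+1}=z_1$ in $F_0$, the difference

$$\prod_iG^V(z_i,z_{i+1})-\prod_iG^V(z_{i+1},z_i)$$

vanishes at every point $V$ of the kind considered. By (b) and (c) it is $\equiv0$, so it vanishes at $V=0$. By continuity, this holds for all cycles in $E$.

Set
$$S(z,z')=\operatorname{sgn}(G(z,z'))\sqrt{G(z,z')G(z',z)}.$$
This kernel is symmetric and continuous, and it has the same cycle products as $G$. It therefore has the same principal minors. By Lemma 2.2 it is a covariance. ∎

### Step 3: Lowering the index by one half

When $2\beta$ is an integer, conditioning $\psi_o$ to be large singles out one Gaussian component, which can then be read from the fluctuations of $\psi$. The next lemma shows that such a component can be extracted for any $\beta$, and then forced to be small. It plays the part of one step of the Bartlett decomposition of a Wishart matrix.

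**Lemma 3.3.** *Let $G$ be symmetric and $\beta$-permanental, with $G(o,o)>0$. Set*
$$G'=G-G(\cdot,o)G(o,\cdot)/G(o,o).$$
*Let $Z$ and $T$ be finite sets not containing $o$, such that $G(\cdot,o)$ vanishes on $Z$ and nowhere on $T$. Then for every $\delta>0$,*

$$\alpha\longmapsto|I+\alpha G_Z|^{-\beta}\left(\frac{|\delta I+(G')^\alpha_T|}{|\delta I+G'_T|}\right)^{-1/2},\qquad\alpha\in\mathbb R_+^Z,\tag{3.7}$$

*is the Laplace transform of a probability on $\mathbb R_+^Z$.*

*Proof.* Rescaling $\psi_o$, assume $G(o,o)=1$, and set $h=G(\cdot,o)$. Apply Lemma 2.3 with $F=Z\cup T$. Since $G'$ is a covariance, the formula extends to complex $\lambda$ with nonnegative real parts. Moreover

$$q(\lambda)=\sum_x\lambda_xh_x^2-(\lambda h)^t(G')^\lambda(\lambda h).$$

For $t\in T$, set
$$\xi_t=\frac{\psi_t-rh_t^2}{\sqrt{2r}\,h_t}.$$
Given $\theta\in\mathbb R^T$, take $\lambda=\alpha$ on $Z$ and $\lambda_t=-i\theta_t/(\sqrt{2r}\,h_t)$ on $T$. Since $h=0$ on $Z$,

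$$\mathbb E\big[e^{-\alpha\cdot\psi_Z+i\theta\cdot\xi}\,\big|\,\psi_o=r\big]=|I+\lambda G'_F|^{-\beta}\exp\{-\tfrac12\theta^t(G')^\lambda_T\theta\}.$$

As $r\to\infty$, this converges to
$$|I+\alpha G_Z|^{-\beta}\exp\{-\tfrac12\theta^t(G')^\alpha_T\theta\}.$$
The left side is bounded by $1$. Integrate in $\theta$ against the centered Gaussian law with covariance $\delta^{-1}I$. Dominated convergence gives

$$\mathbb E\big[e^{-\alpha\cdot\psi_Z}e^{-|\xi|^2/(2\delta)}\,\big|\,\psi_o=r\big]\longrightarrow|I+\alpha G_Z|^{-\beta}\,|I+\delta^{-1}(G')^\alpha_T|^{-1/2}.$$

The left side is the Laplace transform of a finite positive measure, and the limit is continuous at $\alpha=0$. The continuity theorem and a normalization give (3.7). ∎

**Proposition 3.4.** *Let $G$ be a symmetric, continuous, $\beta$-permanental kernel on a metric space, positive on the diagonal. Fix a point $o$, and assume that*

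$$N=\partial\{x:G(x,o)\neq0\}$$

*is not empty. Then $\beta\ge1/2$. If $\beta>1/2$, the restriction of $G$ to $N$ is $(\beta-1/2)$-permanental.*

*Proof.* Let $Z=\{z_1,\dots,z_n\}\subset N$. Apply Lemma 3.3 with $T=\{t_1,\dots,t_n\}$, where $t_j$ tends to $z_j$ within $\{G(\cdot,o)\ne0\}$. Since $G'=G$ on $Z\times Z$, the matrix $(G')^\alpha_T$ tends to $G_Z(I+\alpha G_Z)^{-1}$. Hence (3.7) converges to

$$|I+\alpha G_Z|^{-(\beta-1/2)}\,\big|I+\alpha\,\delta G_Z(\delta I+G_Z)^{-1}\big|^{-1/2}.$$

The matrix $\delta G_Z(\delta I+G_Z)^{-1}$ has norm at most $\delta$. Letting $\delta\to0$, we find that $|I+\alpha G_Z|^{-(\beta-1/2)}$ is the Laplace transform of a probability on $\mathbb R_+^Z$. In particular it is bounded, so $\beta\ge1/2$. ∎

### Step 4: Induction on the dimension

We prove the following claim for every $d\ge1$.

$(R_d)$: *If a compact metric space of finite dimension at least $d$ carries a separating $\beta$-permanental kernel, then $\beta\in\Lambda_d$.*

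Since $\Lambda_1=(0,\infty)$, $(R_1)$ holds. Let $d\ge2$ and assume $(R_{d-1})$.

By (D3), we may suppose that $E$ is a Cantor manifold of dimension at least $d$. It is connected, and no point disconnects it. By Propositions 3.1 and 3.2, we may take $G$ symmetric. Apply Proposition 3.1 again and replace $G$ by a suitable $G^V$. We may then also assume that $G(\cdot,o)$ takes a negative value for some $o$.

Let $N$ be as in Proposition 3.4. Its complement is the disjoint union of three open sets:

$$\{G(\cdot,o)>0\},\qquad\{G(\cdot,o)<0\},\qquad\operatorname{int}\{G(\cdot,o)=0\}.$$

The first two are nonempty. Hence the compact set $N$ disconnects $E$, and $\dim N\ge d-1$.

By Proposition 3.4, either $\beta=1/2$, or $N$ carries a separating $(\beta-1/2)$-permanental kernel. In the second case, $(R_{d-1})$ gives $\beta-1/2\in\Lambda_{d-1}$. In both cases $\beta\in\Lambda_d$. This proves $(R_d)$ and the first part of Theorem 1.1.

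Under the assumptions of Theorem 1.2, Proposition 3.1 applied to the compact subset provides the negative value required by Proposition 3.2. Hence $G$ is effectively equivalent to a continuous covariance. If $\psi$ were infinitely divisible, $G$ would be $(\beta/k)$-permanental for every integer $k\geq 1$, contradicting $(R_2)$. This proves Theorem 1.2.

### Step 5: Every index in $\Lambda_d$ occurs

On $\mathbb R\times\mathbb R^{d-1}$, consider the separating covariance

$$G\big((s,u),(t,v)\big)=e^{\min(s,t)}\,(1+u\cdot v).\tag{3.8}$$

It is $\beta$-permanental whenever $2\beta$ is an integer.

For $2\beta>d-1$, Bru [3] constructs the Wishart process $(X_t)$ started at $0$ (see also [10]). It is a Markov process on the positive semidefinite $d\times d$ matrices. For positive semidefinite $M$ it satisfies

$$\mathbb E\big[e^{-\operatorname{tr}(MX_{s+t})}\,\big|\,X_s\big]=|I+2tM|^{-\beta}\exp\{-\operatorname{tr}(X_s(I+2tM)^{-1}M)\}.$$

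Set
$$\psi_{(t,u)}=\tfrac12\big\langle(1,u),X_{e^t}(1,u)\big\rangle.$$
By successive conditioning, each finite-dimensional Laplace transform of $\psi$ has the form $D(\alpha)^{-\beta}$, where $D$ does not depend on $\beta$. For $2\beta=d$ one can take $X=BB^t$, with $B$ a $d\times d$ Brownian matrix. This identifies $D(\alpha)=|I+\alpha G_F|$.

Hence (3.8) is $\beta$-permanental for every $\beta\in\Lambda_d$. This completes the proof of Theorem 1.1. ∎

## 4. Proof of Theorem 1.3

Let $G$ be a $\beta$-permanental matrix with $\beta<1/2$. The irreducible diagonal blocks of $G$ correspond to independent subvectors. We may therefore assume that $G$ is irreducible and of size at least $2$.

Let $V$ be admissible and set $K=G^V$. The matrix $K$ is irreducible too, since the transformation $K\mapsto K^{-V}$ preserves block triangular forms.

*Step 1: The zeros of $K$ are symmetrically placed.* Suppose $K(x,y)=0\ne K(y,x)$. The function
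$$W\mapsto|I+WK|\,K^W(x,y)$$
is a polynomial, affine in each variable, that vanishes at $0$. By Lemma 2.2(iii), it does not change sign near $0$. Its mean over a small centered cube equals its value at $0$, so it vanishes identically.

On the other hand, let $x,z_1,\dots,z_k,y$ be a shortest path from $x$ to $y$ along nonzero entries of $K$. In the expansion $K^W=K-KWK+\cdots$, the coefficient of $W_{z_1}\cdots W_{z_k}$ in the entry $(x,y)$ is
$$(-1)^kK(x,z_1)\cdots K(z_k,y)\ne0.$$
This is a contradiction.

*Step 2: $K$ has no zero off-diagonal entry.* Otherwise, by irreducibility and Step 1, there are distinct $o,t,z$ such that $K(o,z)=K(z,o)=0$, while the entries linking $t$ to $o$ and to $z$ are nonzero. On these three points, $K$ is diagonally conjugate to a symmetric matrix. This matrix is a covariance with positive diagonal.

Apply Lemma 3.3 with $Z=\{z\}$ and $T=\{t\}$. With $k=K(z,z)$, we obtain a Laplace transform of the form

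$$(1+k\alpha)^{1/2-\beta}\,(1+(k-c)\alpha)^{-1/2},\qquad 0<c<k.$$

By Landau's theorem, this function must be at least $1$ on $(-1/k,0)$. But it tends to $0$ as $\alpha\downarrow-1/k$, since $\beta<1/2$.

*Step 3: Conclusion.* The admissible set is convex. Hence, for $x\neq y$, the sign $\epsilon(x,y)=\epsilon(y,x)$ of $G^V(x,y)$ does not depend on $V$. For $V=c1_{\{z\}}$ with $c>-1/G(z,z)$,

$$G^V(x,y)=G(x,y)-\frac{c}{1+cG(z,z)}\,G(x,z)G(z,y).$$

Letting $c\downarrow-1/G(z,z)$ gives $\epsilon(x,y)=\epsilon(x,z)\epsilon(z,y)$ for distinct $x,y,z$. There is therefore a signature matrix $\sigma$ such that $\sigma G^V\sigma$ has nonnegative entries for all $V\ge0$. By the criterion of Vere-Jones, $G$ admits every positive index. ∎

## 5. Remarks and examples

**Remark 5.1.** The assumptions cannot be dropped. A constant positive kernel admits every index on every space, so Theorem 1.1 needs a separation condition.

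Theorem 1.2 fails on the circle. Brownian motion with a large drift, killed at an independent exponential time, has a continuous nonsymmetrizable Green function there.

Theorem 1.2 also fails if a point may disconnect $E$. Attach this circle to a square at a point $o$. Take $\beta=1/2$, put a squared Gaussian field on the square, and normalize both kernels to $1$ at $o$. Make the two processes conditionally independent given their common value at $o$. By Lemma 2.3, the resulting process is permanental. It is not infinitely divisible, and its kernel is not symmetrizable. Theorem 1.1 still applies to such spaces.

**Remark 5.2.** The set of $\beta$-permanental matrices of a given size is closed. Theorem 1.1 therefore has a consequence for vectors. Given a separating kernel $G$ on $[0,1]^d$ and a positive $\beta\notin\Lambda_d$, there is $\varepsilon>0$ such that no $\varepsilon$-dense finite set $F$ makes $G_F$ $\beta$-permanental.

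**Remark 5.3.** Consider a Markov process with local times and a finite continuous $1$-potential density $u$, not necessarily symmetric. Denote its hitting times by $T_x$. For $x\neq y$,

$$\frac{u(x,y)u(y,x)}{u(x,x)u(y,y)}=\mathbb E_x[e^{-T_y}]\,\mathbb E_y[e^{-T_x}]<1.$$

So $u$ is separating. It admits every index by [7]. Hence the state space contains no compact set of finite dimension at least two, and in particular no topological disc.

**Remark 5.4.** Theorem 1.1 determines the indexes that occur on $\mathbb R^d$. It does not say which real indexes above $(d-1)/2$ a given covariance admits. The extremal kernel (3.8) has finite rank on each hyperplane $\{t\}\times\mathbb R^{d-1}$. We leave open whether a continuous strictly positive definite kernel on the square can admit an index that is not a half-integer.
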